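\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\YB}{\mathrm{YB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Wl}{\mathscr{W}_{\ell}}
\newcommand{\Wr}{\mathscr{W}_{r}}
\newcommand{\Tmod}{T\text{-}\mathrm{mod}}
\newcommand{\Tcomod}{T\text{-}\mathrm{comod}}
\newcommand{\ext}[1]{\langle #1 \rangle}

\title[Lax centralizers and the Tannaka construction]
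{Lax centralizers and a short proof of Shimizu's theorem on Tannaka bimonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\omega$ be a strong monoidal functor whose values have right duals. Shimizu attached a bimonad to $\omega$, described its modules and comodules, and proved that it inherits Hopf and braided structures from the domain of $\omega$. We give a short proof of his theorem under its original hypotheses. The bimonad is obtained from free objects in the lax centralizer of $\omega$. All invertibility assertions follow from one lemma on coends, and the lax braiding of comodules is obtained by rotating the Yang-Baxter equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invertible solution of the Yang-Baxter equation on a finite-dimensional vector space determines a strong monoidal functor on the category of braids. Tannaka theory turns this functor into the Faddeev-Reshetikhin-Takhtajan bialgebra, whose comodules again form a braided category. Shimizu \cite{Sh} extended the construction to bimodules over a non-commutative algebra. He deduced the extension from a general theorem on bimonads, which is the subject of the present paper.

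The setting consists of a monoidal category $\cV$ with cocontinuous tensor product, an essentially small monoidal category $\cD$, and a strong monoidal functor $\omega : \cD \to \cV$ for which the right duals and the coends in
\begin{equation*}
  T(M) = \int^{x \in \cD} \omega(x) \otimes M \otimes \omega(x)^{\vee}
  \qquad (M \in \cV)
\end{equation*}
exist. Shimizu proved that $T$ is a bimonad with the following properties (Theorems~\ref{thm:bimonad} and~\ref{thm:main} below).
\begin{enumerate}
\item Its modules form the right lax centralizer of $\omega$.
\item Its comodules form the left lax centralizer of the forgetful functor on its modules.
\item It has a right adjoint when $\cV$ is complete.
\item It comes from a bialgebra in $\cV$ when $\cV$ is lax braided.
\item It is left Hopf when $\cD$ is right rigid.
\item It is right Hopf when $\cD$ is left rigid.
\item Its comodules form a lax braided category when $\cD$ is lax braided.
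\end{enumerate}

The only complete proof of all seven parts that we know is the one in \cite{Sh}; the construction is also reviewed in Ghobadi's survey \cite{Gh2}. That proof checks the bimonad axioms on iterated coends. For (4), it constructs an augmentation, inverts an associated morphism, and applies the classification of augmented bimonads in \cite{BLV}. For (5), it writes down an inverse of the fusion operator and computes both composites. For (7), it introduces an analogue of a universal R-form, proves five identities for it, and derives the required properties in three further lemmas.

We work with the lax centralizer $\cZ$ of $\omega$ in place of $T$. An object of $\cZ$ is an object $X$ of $\cV$ with a compatible family $c_x : \omega(x) \otimes X \to X \otimes \omega(x)$. Three observations then replace the computations just listed.

First, $T(M)$ underlies the free object of $\cZ$ on $M$ (Lemma~\ref{lem:free}). Since $\cZ$ is already monoidal, the bimonad axioms follow formally.

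Second, the canonical morphism $T(X \otimes M) \to X \otimes T(M)$ is a coend of the morphisms $c_x$, and $T(M \otimes X) \to T(M) \otimes X$ is a coend of their mates (Lemma~\ref{lem:hopf}). A coend of isomorphisms is an isomorphism. This accounts for the invertibility needed in (4), (5) and (6) at once.

Third, a Yang-Baxter equation can be read in two ways as saying that a certain map is a morphism, and duality rotates its three factors (Lemma~\ref{lem:YB}). Part (7) then takes three applications of naturality and does not involve coends. It is a categorical form of the fact that the double centralizer of a commutative subset of a ring is commutative.

Several ingredients are due to others. Centralizers of monoidal functors go back to Majid \cite{Ma}. For the identity functor of a rigid category, the monad $T$ is due to Day and Street \cite{DS} and its Hopf structure to Brugui\`eres and Virelizier \cite{BV}; we use the morphisms $\partial_x$ of \cite{BV,Sh} throughout. Ghobadi \cite{Gh1} already proceeded from the category to the monad for the functor determined by a pivotal pair. The two canonical morphisms above are the Hopf operators of \cite[Subsection 2.8]{BLV}, and Schauenburg \cite[Proposition 3.1]{Sc} has a counterpart of (5) and (6) for closed categories, in terms of internal Homs. Deriving Yang-Baxter equations from naturality and passing them to duals are familiar from Joyal and Street \cite{JS}. Our arguments for (2) and (3) are essentially Shimizu's, and the functor $\Phi$ used for (7) is his, though we construct it differently. Our contribution is the shorter route through the theorem, chiefly the common treatment of (4)--(6) and the proof of (7).

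\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes the definitions and proves four elementary lemmas. Section~\ref{sec:main} states the theorem and proves its parts in order. Beyond this we use only textbook material from \cite{ML}: the coherence theorem, the universal property of (co)ends, and the monad and comparison functor of an adjunction.

\section{Preliminaries: Lax centralizers and bimonads}
\label{sec:prelim}

\subsection{Conventions}

As in \cite{Sh}, monoidal categories are taken to be strict. \emph{Juxtaposition denotes the tensor product, and composition is always written $\circ$.} The name of an object also denotes its identity, so $fX$ means $f \otimes \id_X$. Throughout, $\cV$ is a monoidal category with unit $\one$.

A \emph{right dual} of $P$ is an object $P^{\vee}$ with morphisms $\ev_P : PP^{\vee} \to \one$ and $\coev_P : \one \to P^{\vee}P$ satisfying the zig-zag identities. A monoidal category is \emph{right rigid} if every object has a right dual, and \emph{left rigid} if every object is a right dual.

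\subsection{Lax centralizers}

For $P \in \cV$, let $\sR(P)$ be the category of pairs $(X, r : PX \to XP)$. A morphism $(X,r) \to (Y,s)$ is a morphism $f : X \to Y$ with $(fP) \circ r = s \circ (Pf)$. The category $\sL(P)$ of pairs $(X, r : XP \to PX)$ is defined symmetrically. Both are monoidal with unit $(\one, \id_P)$. The product of $(X,r)$ and $(Y,s)$ is
\begin{equation*}
  \bigl(XY, (Xs) \circ (rY)\bigr) \text{ in } \sR(P),
  \qquad
  \bigl(XY, (rY) \circ (Xs)\bigr) \text{ in } \sL(P).
\end{equation*}

Let $G : \cA \to \cV$ be a strict monoidal functor. Inside a formula in $\cV$, objects and morphisms of $\cA$ stand for their images under $G$. The \emph{right lax centralizer} $\Wr(G)$ consists of objects $X \in \cV$ with a family $c_x = c^X_x : xX \to Xx$, natural in $x \in \cA$, such that
\begin{equation}
  \label{eq:right}
  c_{xy} = (c_x y) \circ (x c_y), \qquad c_{\one} = \id_X.
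\end{equation}
The \emph{left lax centralizer} $\Wl(G)$ consists of objects $M \in \cV$ with a natural family $\rho_x = \rho^M_x : Mx \to xM$ such that
\begin{equation}
  \label{eq:left}
  \rho_{xy} = (x \rho_y) \circ (\rho_x y), \qquad \rho_{\one} = \id_M.
\end{equation}
Morphisms and tensor products are those of $\sR(x)$, respectively $\sL(x)$, for all $x$ simultaneously. If $G$ is only strong monoidal, its structure isomorphisms are inserted in \eqref{eq:right} and \eqref{eq:left}.

A \emph{lax braiding} on $\cA$ is a family $\sigma_{x,y} : xy \to yx$ such that $(y, \sigma_{-,y}) \in \Wr(\id_{\cA})$ and $(x, \sigma_{x,-}) \in \Wl(\id_{\cA})$ for all $x$ and $y$.

\subsection{Mates}

We recall the calculus of mates \cite{KS}. Suppose that $P$ and $Q$ have right duals. The \emph{mate} of $f : PM \to NQ$ is
\begin{equation*}
  f^{\flat} = (P^{\vee} N \,\ev_Q) \circ (P^{\vee} f Q^{\vee}) \circ (\coev_P\, M Q^{\vee})
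  : MQ^{\vee} \to P^{\vee}N.
\end{equation*}
By the zig-zag identities, $f \mapsto f^{\flat}$ is bijective and $f^{\flat}$ is characterized by
\begin{equation}
  \label{eq:mate}
  (\ev_P\, N) \circ (P f^{\flat}) = (N \,\ev_Q) \circ (f Q^{\vee}).
\end{equation}
We take $\one^{\vee} = \one$, and $(PP')^{\vee} = P'^{\vee}P^{\vee}$ with the nested evaluation. Then $f^{\flat} = f$ if $P = Q = \one$, and $f^{\flat} = f^{\vee}$ if $M = N = \one$. Applying \eqref{eq:mate} once for $f$ and once for $g$ gives
\begin{align}
  \label{eq:paste1}
  \bigl((Ng) \circ (fM')\bigr)^{\flat} & = (f^{\flat}N') \circ (Mg^{\flat})
  && (g : QM' \to N'R), \\
  \label{eq:paste2}
  \bigl((fQ') \circ (Pg)\bigr)^{\flat} & = (P'^{\vee}f^{\flat}) \circ (g^{\flat}Q^{\vee})
  && (g : P'L \to MQ').
\end{align}

\begin{lemma}
  \label{lem:mates}
  Taking mates gives the following strict monoidal isomorphisms, which do not change underlying objects or morphisms.
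  \begin{enumerate}
  \item[(a)] $\sR(P) \cong \sL(P^{\vee})$, if $P$ has a right dual.
  \item[(b)] $\Wr(G) \cong \Wl(G^{\vee})$, if the values of $G$ have right duals chosen compatibly with products as above. Here $G^{\vee} : x \mapsto G(x)^{\vee}$ is defined on $\cA^{\mathrm{op},\mathrm{rev}}$, that is, on $\cA$ with both arrows and products reversed.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By \eqref{eq:paste2}, the mate of the equation $(fP) \circ r = s \circ (Pf)$ is $(P^{\vee}f) \circ r^{\flat} = s^{\flat} \circ (fP^{\vee})$, so morphisms correspond. Tensor products correspond by \eqref{eq:paste1}, and the units clearly do.

  (b) For $h : x \to y$ in $\cA$, the mate of $(Xh) \circ c_x = c_y \circ (hX)$ is $c_x^{\flat} \circ (Xh^{\vee}) = (h^{\vee}X) \circ c_y^{\flat}$ by \eqref{eq:paste1}. Thus $c$ is natural if and only if $c^{\flat}$ is. By \eqref{eq:paste2}, condition \eqref{eq:right} for $c$ is equivalent to \eqref{eq:left} for $c^{\flat}$. The rest follows from (a).
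\end{proof}

The next lemma is also well known; see \cite{DPS} and \cite[Theorem 2.1]{Gh2}.

\begin{lemma}
  \label{lem:inverse}
  Let $(X,c) \in \Wr(G)$. If $y$ is a right dual of $x$ in $\cA$, then $c_y$ and $c_x^{\flat}$ are invertible.
\end{lemma}
\begin{proof}
  Invertibility of a mate does not depend on the choice of dual, so we may use the image of the duality $e : xy \to \one$, $d : \one \to yx$. By \eqref{eq:right} and the naturality of $c$ at $e$ and at $d$,
  \begin{align*}
    c_x^{\flat} \circ c_y & = (yXe) \circ (y c_{xy}) \circ (dyX) = (yeX) \circ (dyX) = \id, \\
    c_y \circ c_x^{\flat} & = (Xye) \circ (c_{yx} y) \circ (dXy) = (Xye) \circ (Xdy) = \id. \qedhere
  \end{align*}
\end{proof}

\subsection{The Yang-Baxter equation}

Given $p : AB \to BA$, $q : AC \to CA$ and $r : BC \to CB$ in $\cV$, we write $\YB(p,q,r)$ for the equation
\begin{equation*}
  (rA) \circ (Bq) \circ (pC) = (Cp) \circ (qB) \circ (Ar).
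\end{equation*}

\begin{lemma}
  \label{lem:YB}
  Each of the following is equivalent to $\YB(p,q,r)$.
  \begin{enumerate}
  \item[(a)] $r$ is a morphism $(B,p)(C,q) \to (C,q)(B,p)$ in $\sR(A)$.
  \item[(b)] $p$ is a morphism $(A,q)(B,r) \to (B,r)(A,q)$ in $\sL(C)$.
  \item[(c)] $\YB(r, p^{\flat}, q^{\flat})$, provided that $A$ has a right dual.
  \end{enumerate}
\end{lemma}
\begin{proof}
  When written out, (a) and (b) are the equation itself. By Lemma~\ref{lem:mates}(a), condition (a) holds if and only if $r$ is a morphism $(B,p^{\flat})(C,q^{\flat}) \to (C,q^{\flat})(B,p^{\flat})$ in $\sL(A^{\vee})$. This is (b) for the triple $(r, p^{\flat}, q^{\flat})$.
\end{proof}

\subsection{Bimonads}
\label{subsec:bimonads}

A \emph{bimonad} on $\cV$ is a monad $(T, \mu, \eta)$ with a comonoidal structure $\delta_{M,N} : T(MN) \to T(M)T(N)$, $\varepsilon : T(\one) \to \one$ for which $\mu$ and $\eta$ are comonoidal. Its Eilenberg-Moore category $\Tmod$ is monoidal, with product $(X,a)(Y,b) = (XY, (ab) \circ \delta_{X,Y})$ and unit $(\one, \varepsilon)$. The bimonad is \emph{left Hopf}, respectively \emph{right Hopf} \cite{BLV}, if all the morphisms
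\begin{equation*}
  H^{\ell}_{M,N} = (T(M)\mu_N) \circ \delta_{M,T(N)},
  \quad \text{respectively} \quad
  H^{r}_{M,N} = (\mu_M T(N)) \circ \delta_{T(M),N},
\end{equation*}
are invertible.

A \emph{$T$-comodule} in the sense of \cite{Sh} is an object $M$ with a family $\lambda_V = \lambda^M_V : MV \to T(V)M$, natural in $V \in \cV$, such that
\begin{equation}
  \label{eq:comodule}
  (\delta_{V,W}M) \circ \lambda_{VW} = (T(V)\lambda_W) \circ (\lambda_V W),
  \qquad (\varepsilon M) \circ \lambda_{\one} = \id_M.
\end{equation}
Morphisms of comodules are morphisms commuting with $\lambda$. The category $\Tcomod$ is monoidal, with unit $(\one, \eta)$ and
\begin{equation}
  \label{eq:comodule-product}
  \lambda^{MN}_V = (\mu_V MN) \circ (\lambda^M_{T(V)}N) \circ (M\lambda^N_V).
\end{equation}

If $\cV$ has a lax braiding $\tau$, a \emph{bialgebra} in $\cV$ is an algebra $(B,m,u)$ with a coalgebra structure $(\Delta, \varepsilon)$ such that
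\begin{equation}
  \label{eq:bialgebra}
  \begin{gathered}
    \Delta \circ m = (mm) \circ (B\tau_{B,B}B) \circ (\Delta\Delta), \\
    \varepsilon \circ m = \varepsilon\varepsilon, \qquad
    \Delta \circ u = uu, \qquad \varepsilon \circ u = \id_{\one}.
  \end{gathered}
\end{equation}
It defines the bimonad $B \otimes (-)$, with counit $\varepsilon$ and
\begin{equation}
  \label{eq:B-bimonad}
  \mu_V = mV, \qquad \eta_V = uV, \qquad
  \delta_{V,W} = (B\tau_{B,V}W) \circ (\Delta VW).
\end{equation}

\subsection{The bimonad of an adjunction}

Let $U : \cZ \to \cV$ be a faithful strict monoidal functor, which we omit from formulas. Suppose that it has a left adjoint $F$ with unit $\eta$. For $X \in \cZ$, each $f : M \to X$ in $\cV$ has a unique \emph{extension} $\ext{f} : F(M) \to X$ in $\cZ$, defined by $\ext{f} \circ \eta_M = f$. Put $T = U \circ F$ and
\begin{equation}
  \label{eq:adjunction}
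  a_X = \ext{\id_X}, \qquad \mu_M = a_{F(M)}, \qquad
  \delta_{M,N} = \ext{\eta_M\eta_N}, \qquad \varepsilon = a_{\one}.
\end{equation}
Composing with $\eta$ shows that
\begin{equation}
  \label{eq:ext-rules}
  \ext{\eta_M} = \id, \qquad \ext{f} = a_X \circ T(f), \qquad
  (\ext{f}\ext{g}) \circ \delta = \ext{fg}.
\end{equation}
We recall the proof of the following standard fact; see \cite[Subsection 2.5]{BLV}.

\begin{lemma}
  \label{lem:adjunction}
  These morphisms make $T$ a bimonad, which up to isomorphism is independent of the choice of $(F, \eta)$. The comparison functor $K : \cZ \to \Tmod$, $X \mapsto (X, a_X)$, is strict monoidal.
\end{lemma}
\begin{proof}
  The monad and the functor $K$ are those of the adjunction. By \eqref{eq:ext-rules}, $\delta$ is natural, both sides of coassociativity equal $\ext{\eta_L\eta_M\eta_N}$, and both counit composites equal $\ext{\eta_M} = \id$. Also $a_{XY} = (a_Xa_Y) \circ \delta_{X,Y}$ and $a_{\one} = \varepsilon$, so $K$ preserves products and the unit. Since $\delta$ and $\varepsilon$ are morphisms in $\cZ$, they commute with these actions, which says that $\mu$ is comonoidal. The unit $\eta$ is comonoidal by definition. Finally, the canonical isomorphism between two left adjoints respects units and extensions, hence \eqref{eq:adjunction}.
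\end{proof}

\section{The bimonad of a monoidal functor}
\label{sec:main}

\subsection{Statement of the theorem}

Assume that the tensor product of $\cV$ preserves, in each variable, all small colimits that exist. Let $\cD$ be an essentially small monoidal category and $\omega : \cD \to \cV$ a strong monoidal functor. Assume that each $\omega(x)$ has a right dual and that the coend
\begin{equation*}
  T(M) = \int^{x \in \cD} \omega(x) \, M \, \omega(x)^{\vee}
\end{equation*}
exists for each $M \in \cV$. These are the hypotheses of \cite[Definition 3.1]{Sh}.

We may suppose that $\omega$ is strict. Indeed, replace $\cD$ by the monoidally equivalent category of finite words in its objects \cite[XI.3]{ML}, and send a word $(x_1, \dotsc, x_n)$ to $\omega(x_1) \dotsm \omega(x_n)$. This changes $T$ and $\Wr(\omega)$ only by canonical isomorphisms, and it transports duals and lax braidings. We choose $\omega(x_n)^{\vee} \dotsm \omega(x_1)^{\vee}$ as the dual attached to this word, so that Lemma~\ref{lem:mates}(b) applies to $\omega$. We now omit $\omega$ from formulas. In particular, $x^{\vee}$ is an object of $\cV$.

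Let $i^M_x : xMx^{\vee} \to T(M)$ be the universal dinatural family. It corresponds to a family $\partial^M_x : xM \to T(M)x$, natural in $x$ and $M$, by
\begin{equation}
  \label{eq:partial}
  \partial^M_x = (i^M_x x) \circ (xM\,\coev_x), \qquad
  i^M_x = (T(M)\,\ev_x) \circ (\partial^M_x x^{\vee}).
\end{equation}
For fixed $x \in \cD$, the functor $x \otimes (-)$ is left adjoint to $x^{\vee} \otimes (-)$ and so preserves the coend. The universal property therefore says that
\begin{equation}
  \label{eq:universal}
  \Hom(xT(M), N) \to \Nat_{y \in \cD}(xyM, Ny), \qquad
  g \mapsto (gy) \circ (x\partial^M_y),
\end{equation}
is bijective. The case $x = \one$ describes the morphisms out of $T(M)$.

\begin{theorem}[{\cite[Theorem 3.2]{Sh}}]
  \label{thm:bimonad}
  There is a unique bimonad structure on $T$ satisfying
  \begin{align}
    \label{eq:mu}
    (\mu_M xy) \circ (\partial^{T(M)}_x y) \circ (x\partial^M_y) & = \partial^M_{xy},
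    & \eta_M & = \partial^M_{\one}, \\
    \label{eq:delta}
    (\delta_{M,N}\,x) \circ \partial^{MN}_x & = (T(M)\partial^N_x) \circ (\partial^M_x N),
    & (\varepsilon x) \circ \partial^{\one}_x & = \id_x.
  \end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.3]{Sh}}]
  \label{thm:main}
  For this bimonad, with forgetful functor $U_T : \Tmod \to \cV$, the following hold.
  \begin{enumerate}
  \item The monoidal categories $\Tmod$ and $\Wr(\omega)$ are isomorphic.
  \item The monoidal categories $\Tcomod$ and $\Wl(U_T)$ are isomorphic.
  \item $T$ has a right adjoint whenever $\cV$ is complete.
  \item Whenever $\cV$ is lax braided, it contains a bialgebra $B$ such that $T$ and $B \otimes (-)$ are isomorphic bimonads.
  \item $T$ is left Hopf whenever $\cD$ is right rigid.
  \item $T$ is right Hopf whenever $\cD$ is left rigid.
  \item Every lax braiding on $\cD$ induces one on $\Tcomod$.
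  \end{enumerate}
\end{theorem}

In the proofs, $\cZ = \Wr(\omega)$ and $U : \cZ \to \cV$ is the forgetful functor. It is faithful and strict monoidal, and it reflects isomorphisms.

\subsection{Proof of Theorem~\ref{thm:bimonad}}

By \eqref{eq:universal}, there are unique morphisms $c_x : xT(M) \to T(M)x$ with
\begin{equation}
  \label{eq:free}
  (c_x y) \circ (x\partial^M_y) = \partial^M_{xy} \qquad (y \in \cD).
\end{equation}
Put $F(M) = (T(M), c)$ and $\eta_M = \partial^M_{\one}$. The case $y = \one$ of \eqref{eq:free} reads
\begin{equation}
  \label{eq:free-unit}
  c_x \circ (x\eta_M) = \partial^M_x.
\end{equation}

\begin{lemma}
  \label{lem:free}
  $F(M)$ is an object of $\cZ$, and it is free on $M$ with unit $\eta_M$. For $X \in \cZ$, the extension of $f : M \to X$ is determined by
  \begin{equation}
    \label{eq:extension}
    (\ext{f}x) \circ \partial^M_x = c^X_x \circ (xf).
  \end{equation}
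\end{lemma}
\begin{proof}
  We drop the superscript $M$. By the uniqueness in \eqref{eq:free}, $c$ is natural and $c_{\one} = \id$. Moreover $c_{xy} = (c_x y) \circ (xc_y)$, since
  \begin{equation*}
    (c_x yz) \circ (xc_y z) \circ (xy\partial_z) = (c_x yz) \circ (x\partial_{yz}) = \partial_{xyz}.
  \end{equation*}
  Hence $F(M) \in \cZ$.

  By \eqref{eq:free-unit}, a morphism $g : F(M) \to X$ in $\cZ$ with $g \circ \eta_M = f$ must satisfy $(gx) \circ \partial_x = c^X_x \circ (xf)$ for all $x$. By \eqref{eq:universal}, exactly one morphism $g$ of $\cV$ does so. Taking $x = \one$ gives $g \circ \eta_M = f$. Finally,
  \begin{align*}
    (gxy) \circ (c_x y) \circ (x\partial_y)
    & = (gxy) \circ \partial_{xy}
      = (c^X_x y) \circ (xc^X_y) \circ (xyf) \\
    & = (c^X_x y) \circ (xgy) \circ (x\partial_y),
  \end{align*}
  so $(gx) \circ c_x = c^X_x \circ (xg)$ by \eqref{eq:universal}. Thus $g$ lies in $\cZ$.
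\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimonad}]
  By the lemma, $F$ is left adjoint to $U$. For $h : M \to N$ we have $\ext{\eta_N \circ h} = T(h)$ by \eqref{eq:free-unit}, \eqref{eq:extension} and the naturality of $\partial$. So $U \circ F = T$, and Lemma~\ref{lem:adjunction} makes $T$ a bimonad. Equation \eqref{eq:extension} for $f = \id_{F(M)}$ turns \eqref{eq:free} into \eqref{eq:mu}. For $f = \eta_M\eta_N$ and $f = \id_{\one}$ it gives \eqref{eq:delta}, in view of \eqref{eq:free-unit}. Uniqueness follows from \eqref{eq:universal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (1)}

We show that the strict monoidal functor $K$ is an isomorphism. The formula $c_x = (ax) \circ \partial^X_x$ is a bijection between morphisms $a : T(X) \to X$ and natural families $c_x : xX \to Xx$. By \eqref{eq:extension}, it sends $a_X$ to $c^X$, so $K$ is injective on objects. For $f : X \to Y$ in $\cV$, the morphisms $f \circ a_X$ and $a_Y \circ T(f)$ correspond under \eqref{eq:universal} to $(fx) \circ c^X_x$ and $c^Y_x \circ (xf)$, so $K$ is fully faithful.

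If $(X,a)$ is any $T$-module, the corresponding family satisfies $c_{\one} = a \circ \eta_X = \id$. By $a \circ T(a) = a \circ \mu_X$ and \eqref{eq:mu}, it also satisfies
\begin{equation*}
  (c_x y) \circ (xc_y)
  = \bigl((a \circ T(a))\,xy\bigr) \circ (\partial^{T(X)}_x y) \circ (x\partial^X_y)
  = (axy) \circ \partial^X_{xy} = c_{xy}.
\end{equation*}
Hence $K$ is surjective on objects. \qed

\subsection{Proof of Theorem~\ref{thm:main} (2)}

By (1), we may replace $U_T$ by $U$. Fix $M \in \cV$. Natural families $\lambda_V : MV \to T(V)M$ ($V \in \cV$) and $\rho_X : MX \to XM$ ($X \in \cZ$) give rise to one another by
\begin{equation}
  \label{eq:lambda-rho}
  \rho_X = (a_X M) \circ \lambda_X, \qquad \lambda_V = \rho_{F(V)} \circ (M\eta_V).
\end{equation}
By naturality, either formula implies
\begin{equation}
  \label{eq:lambda-rho-f}
  (\ext{f}M) \circ \lambda_V = \rho_X \circ (Mf) \qquad (f : V \to X),
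\end{equation}
and this contains both formulas, as the cases $f = \id_X$ and $f = \eta_V$. So the two constructions are mutually inverse.

For $f : V \to X$ and $g : W \to Y$, equations \eqref{eq:ext-rules} and \eqref{eq:lambda-rho-f} give
\begin{align*}
  (\ext{f}\ext{g}M) \circ (\delta_{V,W}M) \circ \lambda_{VW}
  & = \rho_{XY} \circ (Mfg), \\
  (\ext{f}\ext{g}M) \circ (T(V)\lambda_W) \circ (\lambda_V W)
  & = (X\rho_Y) \circ (\rho_X Y) \circ (Mfg).
\end{align*}
Also $(\varepsilon M) \circ \lambda_{\one} = \rho_{\one}$. Taking identities for $f$ and $g$ shows that \eqref{eq:comodule} implies \eqref{eq:left}. Taking $f = \eta_V$ and $g = \eta_W$ shows the converse.

By \eqref{eq:lambda-rho}, a morphism commutes with $\lambda$ if and only if it commutes with $\rho$, and the unit objects correspond. Finally, \eqref{eq:comodule-product}, the equation $a_X \circ \mu_X = a_X \circ T(a_X)$ and the naturality of $\lambda^M$ give
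\begin{equation*}
  (a_X MN) \circ \lambda^{MN}_X = (\rho^M_X N) \circ (M\rho^N_X).
\end{equation*}
Thus tensor products correspond as well. \qed

\subsection{Proof of Theorem~\ref{thm:main} (3)}

If $\cV$ is complete, the end $E(N) = \int_x x^{\vee}Nx$ exists. It defines a right adjoint of $T$, because
\begin{equation*}
  \Hom(T(M), N) \cong \int_x \Hom(xM, Nx) \cong \int_x \Hom(M, x^{\vee}Nx) \cong \Hom(M, E(N))
\end{equation*}
naturally in $M$ and $N$. \qed

\subsection{The Hopf operators}

Parts (4), (5) and (6) rest on the next lemma, which is the only place where we use the cocontinuity of the tensor product.

\begin{lemma}
  \label{lem:hopf}
  Let $M \in \cV$ and $(X,c) \in \cZ$.
  \begin{enumerate}
  \item[(a)] If every $c_x^{\flat}$ is invertible, then so is $h^{\ell}_{M,X} := \ext{\eta_M X} : F(MX) \to F(M)X$.
  \item[(b)] If every $c_x$ is invertible, then so is $h^{r}_{X,M} := \ext{X\eta_M} : F(XM) \to XF(M)$.
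  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:extension} and \eqref{eq:free-unit},
  \begin{equation*}
    (h^{\ell}x) \circ \partial^{MX}_x = (T(M)c_x) \circ (\partial^M_x X), \qquad
    (h^{r}x) \circ \partial^{XM}_x = (X\partial^M_x) \circ (c_x M).
  \end{equation*}
  Tensor with $x^{\vee}$ on the right and compose with $\ev_x$. By \eqref{eq:partial} and \eqref{eq:mate}, we get
  \begin{equation*}
    h^{\ell} \circ i^{MX}_x = (i^M_x X) \circ (xMc_x^{\flat}), \qquad
    h^{r} \circ i^{XM}_x = (Xi^M_x) \circ (c_x Mx^{\vee}).
  \end{equation*}
  By cocontinuity, $i^M_x X$ and $Xi^M_x$ are universal dinatural families. So $h^{\ell}$ and $h^r$ are the morphisms between coends induced by $xMc_y^{\flat}$ and $c_x My^{\vee}$, which are natural in $x$ and $y$. Under the respective hypotheses these are natural isomorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (4)}

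A lax braiding $\tau$ on $\cV$ gives a strict monoidal functor $S : \cV \to \cZ$ with $S(V) = (V, (\tau_{x,V})_x)$. Each $\tau_{x,V}^{\flat}$ is invertible by Lemma~\ref{lem:inverse} for $G = \id_{\cV}$. Put $B = F(\one)$ and $u = \eta_{\one}$. By Lemma~\ref{lem:hopf}(a), $\ext{uV} : F(V) \to B\,S(V)$ is invertible. Hence $V \mapsto B\,S(V)$ is also a left adjoint of $U$, with unit $uV$. By Lemma~\ref{lem:adjunction}, its bimonad is isomorphic to $T$.

This bimonad has underlying functor $B \otimes (-)$. Write $\mu$, $\delta$, $\varepsilon$ for its structure morphisms, and put $m = \mu_{\one}$ and $\Delta = \delta_{\one,\one}$. The naturality of $\tau_{-,V}$ at $c^B_x$ is $\YB(c^B_x, \tau_{x,V}, \tau_{B,V})$. By Lemma~\ref{lem:YB}(a), $\tau_{B,V} : B\,S(V) \to S(V)\,B$ therefore lies in $\cZ$. So do
\begin{gather*}
  mV : B\,S(BV) \to B\,S(V), \\
  (B\tau_{B,V}W) \circ (\Delta VW) : B\,S(VW) \to B\,S(V)\,B\,S(W).
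\end{gather*}
We have $m \circ (uB) = \id$, $\Delta \circ u = uu$ and $\tau_{B,V} \circ (uV) = Vu$. Thus the two displayed morphisms extend $\id_{BV}$ and $uVuW$, and they equal $\mu_V$ and $\delta_{V,W}$ by \eqref{eq:adjunction}. This proves \eqref{eq:B-bimonad}.

Now evaluate the bimonad axioms with every variable equal to $\one$. The monad axioms say that $(B,m,u)$ is an algebra. The axioms of a comonoidal functor say that $(B,\Delta,\varepsilon)$ is a coalgebra. The comonoidality of $\mu$ and $\eta$ is \eqref{eq:bialgebra}. \qed

\subsection{Proof of Theorem~\ref{thm:main} (5) and (6)}

The morphisms $H^{\ell}_{M,N}$ and $H^r_{M,N}$ lie in $\cZ$, and their composites with $\eta$ are $\eta_M T(N)$ and $T(M)\eta_N$. Hence
\begin{equation*}
  H^{\ell}_{M,N} = h^{\ell}_{M,F(N)}, \qquad H^{r}_{M,N} = h^{r}_{F(M),N}.
\end{equation*}
By Lemma~\ref{lem:inverse}, every object of $\cZ$ satisfies the hypothesis of Lemma~\ref{lem:hopf}(a) if $\cD$ is right rigid, and that of Lemma~\ref{lem:hopf}(b) if $\cD$ is left rigid. \qed

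\subsection{Proof of Theorem~\ref{thm:main} (7)}

Let $\sigma$ be a lax braiding on $\cD$. By (2), it suffices to construct a lax braiding on $\Wl(U)$. We first lift $\omega^{\vee}$ to $\cZ$ by setting
\begin{equation*}
  J(x) = \bigl(x^{\vee}, \ (\sigma_{x,y}^{\flat} : yx^{\vee} \to x^{\vee}y)_{y \in \cD}\bigr).
\end{equation*}
For fixed $x$, the functor $y \mapsto (y, \sigma_{x,y})$ from $\cD$ to $\sR(x)$ is strict monoidal. By Lemma~\ref{lem:mates}(a), so is the functor $y \mapsto (y, \sigma^{\flat}_{x,y})$ to $\sL(x^{\vee})$. This says that $J(x) \in \cZ$. For fixed $y$, we have $(y, \sigma_{-,y}) \in \cZ$, so $(y, \sigma^{\flat}_{-,y}) \in \Wl(\omega^{\vee})$ by Lemma~\ref{lem:mates}(b). Holding for all $y$, this says that $J : \cD^{\mathrm{op},\mathrm{rev}} \to \cZ$ is a strict monoidal functor with $U \circ J = \omega^{\vee}$.

Restriction along $J$, followed by Lemma~\ref{lem:mates}(b), gives a strict monoidal functor
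\begin{equation*}
  \Phi : \Wl(U) \to \Wl(\omega^{\vee}) \cong \cZ.
\end{equation*}
It does not change underlying objects or morphisms, and it is determined by
\begin{equation}
  \label{eq:Phi}
  (c^{\Phi(M)}_x)^{\flat} = \rho^M_{J(x)}.
\end{equation}
For $L, M \in \Wl(U)$, define
\begin{equation*}
  \widetilde{\sigma}_{L,M} = \rho^L_{\Phi(M)} : LM \to ML.
\end{equation*}
We show in three steps that this is a morphism in $\Wl(U)$. Let $X \in \cZ$.

\emph{Step 1.} The naturality of $c^X$ at $\sigma_{x,y}$ is $\YB(\sigma_{x,y}, c^X_x, c^X_y)$. By Lemma~\ref{lem:YB}(c), this gives
\begin{equation*}
  \YB\bigl(c^X_y, \ \sigma^{\flat}_{x,y}, \ (c^X_x)^{\flat}\bigr) \qquad (y \in \cD).
\end{equation*}
By Lemma~\ref{lem:YB}(a), $(c^X_x)^{\flat} : X\,J(x) \to J(x)\,X$ is a morphism in $\cZ$.

\emph{Step 2.} The naturality of $\rho^M$ at this morphism is $\YB(\rho^M_X, \rho^M_{J(x)}, (c^X_x)^{\flat})$. By \eqref{eq:Phi} and Lemma~\ref{lem:YB}(c), read backwards, this gives
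\begin{equation*}
  \YB\bigl(c^{\Phi(M)}_x, \ c^X_x, \ \rho^M_X\bigr) \qquad (x \in \cD).
\end{equation*}
By Lemma~\ref{lem:YB}(a), $\rho^M_X : \Phi(M)\,X \to X\,\Phi(M)$ is a morphism in $\cZ$.

\emph{Step 3.} The naturality of $\rho^L$ at this morphism is
\begin{equation*}
  \YB\bigl(\widetilde{\sigma}_{L,M}, \ \rho^L_X, \ \rho^M_X\bigr).
\end{equation*}
Since $X$ was arbitrary, Lemma~\ref{lem:YB}(b) shows that $\widetilde{\sigma}_{L,M}$ is a morphism in $\Wl(U)$.

The naturality of $\widetilde{\sigma}_{L,M}$ in $L$ and condition \eqref{eq:right} in $L$ hold by the definition of the morphisms, product and unit of $\Wl(U)$. Naturality in $M$ and condition \eqref{eq:left} in $M$ are inherited from $\rho^L$, because $\Phi$ is a strict monoidal functor. Thus $\widetilde{\sigma}$ is a lax braiding. \qed

\begin{remark}
  This is the lax braiding constructed in \cite{Sh}, so the applications to bialgebroids given there are unaffected. Shimizu defines $r_x : xT(x^{\vee}) \to \one$ and, for a comodule $M$, an action $\alpha_M : T(M) \to M$ by
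  \begin{equation*}
    r_x \circ (x\,i^{x^{\vee}}_z) = \ev_{zx} \circ (\sigma_{x,z}\,x^{\vee}z^{\vee}), \qquad
    \alpha_M \circ i^M_z = (r_z M) \circ (z\lambda^M_{z^{\vee}}).
  \end{equation*}
  His lax braiding is $(\alpha_M L) \circ \lambda^L_M$. For any $(X,c) \in \cZ$, equations \eqref{eq:partial}, \eqref{eq:extension} and \eqref{eq:mate} give
  \begin{equation*}
    a_X \circ i^X_z = (X\,\ev_z) \circ (c_z z^{\vee}) = (\ev_z\, X) \circ (zc_z^{\flat}).
  \end{equation*}
  For $X = J(x)$, the first expression and \eqref{eq:mate} give $r_x = \ev_x \circ (x\,a_{J(x)})$. For $X = \Phi(M)$, the second expression then gives $a_{\Phi(M)} = \alpha_M$, by \eqref{eq:Phi} and \eqref{eq:lambda-rho}. Hence $(\alpha_M L) \circ \lambda^L_M = \rho^L_{\Phi(M)} = \widetilde{\sigma}_{L,M}$.
\end{remark}

\end{document}
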